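\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\q}{\bm q}
\newcommand{\p}{\bm p}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\mathcal N}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\anc}{\mathrm{anc}}
\newcommand{\mem}{\mathrm{mem}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Multi-Gate Free Axis and Free Quaternion Selection with Optimal Measurement Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the measurement cost of optimizing $m$ single-qubit gates simultaneously grows with $m$. The existing two-gate extensions of Free Axis Selection (Fraxis) and Free Quaternion Selection (FQS) would need $6^m$ and $10^m$ circuit evaluations for $m$ gates, and they carry no guarantee of global optimality. We give updates that reach the global minimum over $m$ arbitrarily placed gates to within $\eps$ using $b^m/\eps^2$ shots in total, up to factors polynomial in $m$ and $\log(1/\eps)$, and we prove that the base $b$ is optimal among adaptive black-box methods. For FQS, $b=10$ when gates can only be substituted, $b=7+\tfrac32\sqrt3\approx9.598$ when ancillas are available within a shot, and $b=4$ when the ancillas can be stored between shots. For Fraxis the three values are $6$, $(11+2\sqrt{10})/3\approx5.775$, and $3$. Approximation alone therefore cannot improve the $6^m$ and $10^m$ scalings, whereas ancillas and quantum memory each improve them exponentially. For two gates and no additional hardware, the worst-case variance of the local cost function is at least 9 (Fraxis) and 11 (FQS) times smaller than for the existing updates with equal shots per circuit, and the global minimum is certified by matrix diagonalizations.
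\end{abstract}

\maketitle

\section{Introduction}

Variational quantum algorithms train a parameterized quantum circuit (PQC) by minimizing an expectation value that is estimated on a quantum device~\cite{cerezo}. Every estimate is assembled from repeated runs of the circuit, called shots. The number of shots is one of the main costs of training.

Sequential optimizers exploit the simple dependence of the cost on an individual gate. NFT and Rotosolve optimize a rotation angle~\cite{nft,rotosolve}, Free Axis Selection (Fraxis) optimizes a rotation axis~\cite{fraxis}, and Free Quaternion Selection (FQS) optimizes a whole single-qubit gate~\cite{fqs}. Parrish \emph{et al.} update $m$ angles together from $3^m$ evaluations~\cite{jacobi}. Pankkonen recently introduced Two-Gate Fraxis (TGF) and Two-Gate FQS (TGFQS)~\cite{source}. They interpolate the quartic cost of a gate pair from 36 and 100 evaluations, respectively, and minimize it with a local solver. In the reported simulations they often reach much lower errors than single-gate updates. That work notes that the counts become $6^m$ and $10^m$ for $m$ gates, and asks whether they can be reduced at a controlled loss of accuracy.

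Several results bear on this question. For one gate, the evaluation points that minimize shot noise were found by Endo \emph{et al.}~\cite{endo}, and Ben Dov \emph{et al.} established the corresponding optimality of unitary 2-designs~\cite{bendov}. Ai \emph{et al.} determined the shot cost of deciding whether some single gate can be improved, and pointed out that this does not rule out a joint improvement~\cite{ai}. For global optimization over $m$ angles, Dolzhkov \emph{et al.} proved a lower bound $c^m$ with an unoptimized constant $c>1$~\cite{dolzhkov}. Richer measurements are known to help local, gradient-based training~\cite{harrow,abbas}. To our knowledge, the optimal growth rate for a global $m$-gate update was not known, and no general method improved on $6^m$ and $10^m$.

We find the optimal rate for three kinds of access to the circuit. The first is gate substitution, which all the optimizers above use. Here the upper bound follows from products of the configurations of Ref.~\cite{endo}, and our contribution is the matching lower bound. The second allows ancillas that are measured after every shot, and the third allows the ancillas to be stored. For these two we construct updates with strictly smaller rates and prove matching lower bounds. The constructions use linear combinations of unitaries~\cite{lcu}, classical shadows~\cite{hkp} with entangled measurement bases~\cite{ippoliti}, amplification over blocks of copies~\cite{aaronson}, and quantum threshold search~\cite{bo}. The lower bounds use a hidden product peak as in Ref.~\cite{dolzhkov}, the Bell-pair realization of a quadratic cost as in Ref.~\cite{ai}, and the change-of-measure and second-moment arguments of Refs.~\cite{mannor,cchl}.

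Section~\ref{sec:methods} reviews the existing optimizers and describes the three updates. Section~\ref{sec:results} states the upper and lower bounds and their consequences for two gates. Section~\ref{sec:conclusions} summarizes the results and their limitations. The longer derivations are given in the appendices.

\section{Methods}\label{sec:methods}

\subsection{Overview of Single- and Two-Gate Optimizers}

We treat three gate families together by writing
\begin{equation}
R(q)=\sum_{\mu=1}^r q_\mu\varsigma_\mu,\qquad q\in\mathbb R^r,\quad |q|=1.
\end{equation}
For FQS, $r=4$ and $\varsigma=(I,-iX,-iY,-iZ)$. For Fraxis, $r=3$ and $I$ is omitted. For Rotosolve, $r=2$ and, for example, $\varsigma=(I,-iY)$. We use the constants
\begin{equation}
d=\frac{r(r+1)}2,\qquad s=d-1=\frac{(r-1)(r+2)}2,\qquad \gamma=\sqrt{(r-1)s}.
\end{equation}

Select any $m$ gate positions, called slots, on the same or different qubits. With the other gates absorbed into fixed unitaries $V_0,\dots,V_m$, the local cost function is
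\begin{equation}
f(\q)=\langle\psi(\q)|M|\psi(\q)\rangle,\qquad
|\psi(\q)\rangle=V_mR(q_m)\cdots V_1R(q_1)V_0|\bm0\rangle.
\end{equation}
We identify $\q=(q_1,\dots,q_m)$ with the vector $q_1\otimes\cdots\otimes q_m$. We assume $\|M\|\le1$. A shot ends with the measurement $\{(I+yM)/2\}_{y=\pm1}$, after which the circuit qubits are discarded. For a Hamiltonian $H=\sum_hc_hP_h$ with Pauli strings $P_h$, this is realized for $M=H/\sum_h|c_h|$ by drawing $h$ with probability proportional to $|c_h|$ and measuring $\mathrm{sgn}(c_h)P_h$.

Let $|\psi_{\bm\mu}\rangle$ be the output state with $\varsigma_{\mu_j}$ in slot $j$, and define the $r^m\times r^m$ Hermitian matrices
\begin{equation}
A_{\bm\mu\bm\nu}=\langle\psi_{\bm\nu}|M|\psi_{\bm\mu}\rangle,\qquad
G_{\bm\mu\bm\nu}=\langle\psi_{\bm\nu}|\psi_{\bm\mu}\rangle.
\end{equation}
Linearity and unitarity give
\begin{equation}\label{eq:forms}
\q^TA\q=f(\q),\qquad \q^TG\q=1.
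\end{equation}
Thus $f$ is \emph{multiquadratic}, meaning that it is a real quadratic form in each $q_j$ separately. Single-gate Fraxis and FQS interpolate such a form at the $d$ points $e_\mu$ and $(e_\mu+e_\nu)/\sqrt2$, $\mu<\nu$. TGF and TGFQS use all pairs of these points. Their extension to $m$ gates uses all $d^m$ tuples, and we call it \emph{coordinate interpolation}.

\subsection{The Multi-Gate Update Problem}

Each circuit evaluation consumes many shots, so we count shots. An $(\eps,\delta)$ \emph{update} is a procedure that, for every number of qubits and all unknown $V_0,\dots,V_m,M$, returns $\hat\q$ with
\begin{equation}
\Pr\Bigl[f(\hat\q)\le\min_{\q}f(\q)+\eps\Bigr]\ge1-\delta.
\end{equation}
It may be randomized and adaptive. We distinguish three kinds of access.
\begin{enumerate}
\item \emph{Substitution.} In each shot the procedure places arbitrary single-qubit unitaries in the slots and receives $y$.
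\item \emph{Ancillas.} At each slot it may apply any quantum operation to the slot qubit and its own ancillas. It measures the ancillas after receiving $y$, and only classical data pass to the next shot.
\item \emph{Memory.} In addition, it may keep the ancillas between shots and measure them jointly.
\end{enumerate}
The least worst-case numbers of shots are denoted by $N_\sub$, $N_\anc$, and $N_\mem$. Throughout, $m\ge2$, $0<\eps\le1/4$, and $0<\delta\le1/3$.

All three updates search a finite grid. Let $\net_k$ consist of the normalizations of the vectors in $\mathbb R^r$ that have one coordinate equal to $1$ and the others in $\{-1+(2i-1)/k:1\le i\le k\}$. Then $|\net_k|\le rk^{r-1}$. We also define
\begin{equation}
T(q)=\frac{r\,qq^T-I}{r-1},\qquad t(x,q)=x^TT(q)x.
\end{equation}
The matrix $T(q)$ is traceless, with eigenvalues $1$ and $-1/(r-1)$.

\subsection{Multi-Gate Optimization by Substitution}

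Let $\Xi_r$ contain one unit vector on each vertex axis of the regular hexagon ($r=2$), the icosahedron ($r=3$), or the 24-cell ($r=4$). These sets have 3, 6, and 12 elements and are the optimal single-gate configurations of Ref.~\cite{endo}. Their second and fourth moments equal those of the uniform distribution on the sphere~\cite{dgs}. Explicitly, $\Xi_4$ consists of the four vectors $e_\mu$ and the eight vectors $(1,\pm1,\pm1,\pm1)/2$.

In each shot we draw $x_1,\dots,x_m$ independently and uniformly from $\Xi_r$, insert $R(x_j)$ in slot $j$, and record the function
\begin{equation}\label{eq:Wsub}
W_\sub(\q)=y\prod_{j=1}^m\bigl[1+s\,t(x_j,q_j)\bigr].
\end{equation}

\subsection{Multi-Gate Optimization with Ancillas}

We attach to each slot an $r$-level control register, which takes at most two qubits, in the state $r^{-1/2}\sum_\mu|\mu\rangle$. The gate is replaced by $\sum_\mu|\mu\rangle\langle\mu|\otimes\varsigma_\mu$. The final joint state is $r^{-m/2}\sum_{\bm\mu}|\bm\mu\rangle|\psi_{\bm\mu}\rangle$, so the outcome $y$ leaves the controls in the unnormalized state
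\begin{equation}\label{eq:sigma}
\sigma_y=\frac{G+yA}{2r^m}.
\end{equation}

We measure most controls individually and the others jointly. Each slot is put in a set $J$ independently with probability
\begin{equation}
\beta=1-\frac r{1+\gamma}\in(0,1).
\end{equation}
We specify each measurement by its effects relative to a reference probability distribution of the outcomes. For $j\notin J$ the effects are $r\,x_jx_j^T$, with $x_j$ uniform on $\Xi_r$. For the registers in $J$ the effects are $r^{|J|}|g\rangle\langle g|$, where
\begin{equation}\label{eq:ghz}
|g\rangle=\frac1{\sqrt2}\Bigl(\bigotimes_{j\in J}a_j+z\bigotimes_{j\in J}\bar a_j\Bigr),
\qquad a_j=\frac{u_j+iv_j}{\sqrt2}.
\end{equation}
Here $z$ is a uniform sign, the $(u_j,v_j)$ are independent uniform orthonormal pairs in $\mathbb R^r$, and the bar denotes complex conjugation. These effects average to the identity. To implement them, apply to each register the instrument with Kraus operators $\sqrt{r/2}\,(u_ju_j^T+v_jv_j^T)$. Then measure the resulting qubits in the Greenberger--Horne--Zeilinger basis built from $a_j,\bar a_j$, and exchange the labels $a_j\leftrightarrow\bar a_j$ as the outcome requires.

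With the bilinear product $a\cdot q=a^Tq$, define
\begin{equation}\label{eq:weights}
w_j=\begin{cases}
\dfrac{1+\gamma}{r}\bigl[1+\gamma\,t(x_j,q_j)\bigr],&j\notin J,\\[3mm]
\dfrac{\gamma(1+\gamma)}{r-1}(\bar a_j\cdot q_j)^2,&j\in J,
\end{cases}
\qquad
W_\anc(\q)=\begin{cases}
2yz\,\mathrm{Re}\prod_jw_j,&J\ne\emptyset,\\[1mm]
y\prod_jw_j,&J=\emptyset.
\end{cases}
\end{equation}
Both $W_\sub$ and $W_\anc$ are multiquadratic, because a constant can be multiplied by $|q_j|^2=1$. They are used in the same way.

\medskip\noindent\textbf{Algorithm 1: Multi-gate update without memory.}
\begin{enumerate}
\item Select $m$ slots and hold the other gates fixed.
\item Run $N$ independent shots, recording $W_\sub$ or $W_\anc$ in each.
\item Let $\hat f$ be the average of the recorded functions.
\item Return a minimizer of $\hat f$ on $\net_k^m$, where $k=\lceil8m/\sqrt\eps\,\rceil$.
\end{enumerate}

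\subsection{Multi-Gate Optimization with Quantum Memory}

If the controls are left unmeasured, each shot supplies one copy of $\sigma=\sum_y|y\rangle\langle y|\otimes\sigma_y$. For the observable $O_{\q}=\sum_yy|y\rangle\langle y|\otimes\q\q^T$, Eqs.~(\ref{eq:forms}) and~(\ref{eq:sigma}) give
\begin{equation}\label{eq:O}
\Tr(\sigma O_{\q})=r^{-m}f(\q),\qquad \Tr(\sigma O_{\q}^2)=r^{-m}.
\end{equation}
Resolving a signal of size $\eps r^{-m}$ in a general bounded observable takes about $r^{2m}/\eps^2$ copies, which is worse than substitution. The second identity, which holds wherever the slots are placed, lowers this to $r^m/\eps^2$.

Set $\eta=\eps/4$ and $n_0=\lceil8r^m/\eta^2\rceil$. On a block of $n_0$ copies define
\begin{equation}
F_{\q}=\frac{r^m}{n_0}\sum_{i=1}^{n_0}O_{\q}^{(i)},
\end{equation}
and let $\Pi_{\q,c}$ be the spectral projector of $F_{\q}$ for the interval $(-\infty,c+\eta]$. Projectors for different $\q$ generally do not commute. We search among them with the following result, which is Theorem~1.1 of Ref.~\cite{bo} with thresholds $3/4$ and accuracy $1/4$.

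\medskip\noindent\textbf{Threshold search} (B\u adescu and O'Donnell).
\emph{Given projectors $\Pi_1,\dots,\Pi_K$ and $0<\delta'<1/2$, there is a measurement on $O([\ln^2K+\ln(1/\delta')]\ln(1/\delta'))$ copies of an unknown state $\rho$ that either returns an index $i$ with $\Tr(\rho\Pi_i)>1/2$ or reports that $\Tr(\rho\Pi_i)\le3/4$ for all $i$. Its answer is false with probability at most $\delta'$.}

\medskip\noindent\textbf{Algorithm 2: Multi-gate update with memory.}
\begin{enumerate}
\item Set $k=\lceil8m/\sqrt\eps\,\rceil$, $n_1=\lceil\log_2(2/\eta)\rceil$, $c_-=-1$, and $c_+=1$. Choose any $\hat\q\in\net_k^m$.
\item Set $c=(c_-+c_+)/2$. Using fresh shots, run threshold search with $\rho=\sigma^{\otimes n_0}$, the projectors $\{\Pi_{\q,c}:\q\in\net_k^m\}$, and $\delta'=\delta/n_1$.
\item If a point is returned, store it as $\hat\q$ and set $c_+=c$. Otherwise set $c_-=c$.
\item After $n_1$ rounds of steps 2 and 3, return $\hat\q$.
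\end{enumerate}

\section{Results}\label{sec:results}

We first bound the shots used by the three updates, then show that their growth rates are optimal, and finally specialize to two gates. The rates are
\begin{equation}
b_\sub=d,\qquad b_\anc=\frac{(1+\gamma)^2}{r},\qquad b_\mem=r.
\end{equation}

\subsection{Sufficient Number of Shots}

\begin{theorem}\label{thm:upper}
(a) Let $v=b_\sub^m$ for substitution and $v=4b_\anc^m$ for ancillas. Algorithm~1 is an $(\eps,\delta)$ update whenever
\begin{equation}\label{eq:upper}
N\ge\frac{74\,v}{\eps^2}\Bigl[m\ln\bigl(r(6m)^{r-1}\bigr)+\ln\frac2\delta\Bigr].
\end{equation}
(b) With $L=\ln(n_1/\delta)$, Algorithm~2 is an $(\eps,\delta)$ update whose number of shots is
\begin{equation}\label{eq:uppermem}
O\Bigl(\frac{b_\mem^m}{\eps^2}\Bigl[m^2\ln^2\frac m\eps+L\Bigr]L\ln\frac1\eps\Bigr).
\end{equation}
\end{theorem}

Appendix~\ref{app:moments} computes the moments of the estimators, and Appendix~\ref{app:upper} proves the theorem. The bounds do not depend on the number of qubits, the circuit depth, or the positions of the slots. They therefore apply to every pairing strategy of Ref.~\cite{source} and to any grouping of more gates.

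\subsection{Necessary Number of Shots}

\begin{theorem}\label{thm:lower}
For each $\star\in\{\sub,\anc,\mem\}$,
\begin{equation}\label{eq:lower}
N_\star\ge\frac{b_\star^m}{8\eps^2}\ln\frac1{4\delta(1-\delta)}.
\end{equation}
This holds even if $V_0,\dots,V_m$ are known and only $M$ is unknown.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. For fixed $\eps$ and $\delta$, the two theorems give
\begin{equation}\label{eq:rate}
\lim_{m\to\infty}N_\star^{1/m}=b_\star.
\end{equation}
For substitution and ancillas, the upper and lower bounds differ by a factor $O(m\ln m)$ uniformly in $\eps$ and $\delta$, and by an absolute constant when $\delta\le m^{-m}$.

This answers the question of Ref.~\cite{source}, in terms of shots, for methods that rely on measured cost values. Even at the coarse accuracy $\eps=1/4$ with $\delta=1/3$, an FQS update by substitution needs more than $10^m/5$ shots. Dropping terms of the cost function or choosing the evaluation points adaptively cannot avoid this in the worst case. Quantum memory reduces the requirement by the factor $(5/2)^m$ for FQS and $2^m$ for Fraxis, up to the polynomial factors in Eq.~(\ref{eq:uppermem}).

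\subsection{Comparison with TGF and TGFQS}

Coordinate interpolation uses $d^m$ circuits, but it amplifies shot noise by a larger factor. For one gate it gives the measured values at $e_\mu$ and $(e_\mu+e_\nu)/\sqrt2$ the weights
\begin{equation}
\ell_\mu=q_\mu\Bigl(2q_\mu-\sum_\nu q_\nu\Bigr),\qquad \ell_{\mu\nu}=2q_\mu q_\nu.
\end{equation}
For Fraxis at $q=(2,-1,-1)/\sqrt6$, the weights are $(4,1,1,-2,-2,1)/3$. Their squares sum to $3$ and their absolute values to $11/3$. For FQS at $q=(2,-1,-1,-1)/\sqrt7$, they are $(10,1,1,1,-4,-4,-4,2,2,2)/7$, and the two sums are $163/49$ and $31/7$. For $m$ gates the weights multiply.

Consider an instance with $f=0$, so that each shot has unit variance. If circuit $i$ has weight $\ell_i$ and receives $N_i$ of the $N$ shots, the interpolated value has variance $\sum_i\ell_i^2/N_i$. With equal $N_i$, the variance at $q^{\otimes m}$ is
\begin{equation}
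\frac{18^m}N\quad\text{(Fraxis)},\qquad \frac{(1630/49)^m}N>\frac{33^m}N\quad\text{(FQS)}.
\end{equation}
For any other fixed allocation, the Cauchy--Schwarz inequality bounds it below by $(11/3)^{2m}/N$ and $(31/7)^{2m}/N$, respectively. In contrast, the average of $W_\sub$ has variance at most $d^m/N$ at every point of every instance, by Lemma~\ref{lem:moments}. Table~\ref{tab:two} lists the values for two gates.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{$N\times$ worst-case variance}&\multicolumn{2}{c|}{Distinct gate settings}\\
\cline{2-5}
Two-gate method&Fraxis&FQS&Fraxis&FQS\\
\hline\hline
Ref.~\cite{source}, equal shots per circuit&$\ge324$&$\ge1106$&36&100\\
Ref.~\cite{source}, any fixed allocation&$\ge180$&$\ge384$&36&100\\
Eq.~(\ref{eq:Wsub})&36&100&36&144\\
\hline
\end{tabular}
\caption{Variance of the estimated two-gate cost function for a total of $N$ shots, without ancillas.}
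\label{tab:two}
\end{table}

The classical step also needs care, because a local solver can miss the minimum even with exact data. For example,
$-(q_1\cdot e_1)^2(q_2\cdot e_1)^2-\tfrac12(q_1\cdot e_2)^2(q_2\cdot e_2)^2$
has a strict local minimum of value $-1/2$ at $(e_2,e_2)$ and a global minimum of value $-1$. It is the cost of the circuit in Appendix~\ref{app:lower} with a diagonal $M$. A finite list of diagonalizations avoids this problem. We write $\|g\|_\infty$ for the maximum of $|g|$ over unit vectors.

\begin{proposition}
Let $g(q_1,q_2)$ be multiquadratic. For each $q_1\in\net_k$, diagonalize the $r\times r$ matrix of $g(q_1,\cdot)$, and let $\lambda$ be the smallest eigenvalue found. Then
\begin{equation}
0\le\lambda-\min g\le\frac{2(r-1)}{k^2}\|g\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
The number $\lambda$ is a value of $g$, which gives the first inequality. Let $(q_1^*,q_2^*)$ be a global minimizer. Then $q_1^*$ is a lowest eigenvector of $g(\cdot,q_2^*)$, whose spectrum has width at most $2\|g\|_\infty$. Turning $q_1^*$ by an angle $\theta$ raises the value by at most $2\|g\|_\infty\sin^2\theta$. By Eq.~(\ref{eq:angle}), some point of $\net_k$ has $\sin^2\theta\le(r-1)/k^2$.
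\end{proof}

Accuracy $\eps\|g\|_\infty$ thus takes $O(\eps^{-1})$ diagonalizations for TGF and $O(\eps^{-3/2})$ for TGFQS. The error bound is computable, since $\|g\|_\infty$ is at most the spectral norm of the coefficient matrix of $g$.

\section{Conclusions}\label{sec:conclusions}

We extended Fraxis and FQS to updates of any number of gates that are globally optimal to a prescribed accuracy under shot noise. Table~\ref{tab:rates} summarizes the growth rates of their cost, each of which is both attained and optimal for its kind of access.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Access&Rotosolve&Fraxis&FQS\\
\hline\hline
Substitution&3&6&10\\
Ancillas&$\tfrac32+\sqrt2\approx2.914$&$\tfrac{11+2\sqrt{10}}3\approx5.775$&$7+\tfrac32\sqrt3\approx9.598$\\
Memory&2&3&4\\
\hline
\end{tabular}
\caption{The exact base $b_\star$ in Eq.~(\ref{eq:rate}).}
\label{tab:rates}
\end{table}

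The substitution update needs no hardware beyond that of TGF and TGFQS. The other two gains are asymptotic. For FQS, the variance bound $4b_\anc^m$ falls below $10^m$ only from $m=34$, and Algorithm~2 stores exponentially many control registers. The search grid has $\exp[O(m\ln(m/\eps))]$ points, so we optimize the number of shots and not the running time. The lower bounds are worst-case statements with unknown, nonlocal observables. They do not exclude savings from a known local Hamiltonian or from classical simulation.

Two questions remain open. One is how the rate passes from $b_\anc$ to $b_\mem$ as the memory grows. The other is whether the factor $m\ln m$ in Eq.~(\ref{eq:upper}) can be removed by adaptive sampling.

\section{Data Availability}

All results are analytical. No simulations were run and no data were generated.

\appendix

\section{Derivation of the Estimator Moments}\label{app:moments}

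\begin{lemma}\label{lem:moments}
For $W=W_\sub$ or $W_\anc$, with $v$ as in Theorem~\ref{thm:upper}, and for every $\q$,
\begin{equation}
\E W(\q)=f(\q),\qquad \E W(\q)^2\le v,\qquad |W(\q)|\le v.
\end{equation}
\end{lemma}

\begin{proof}
We write $\langle\cdot\rangle$ for averages over the reference distributions of $x$, $a$, and $z$. Abbreviate $T=T(q)$, $t=t(x,q)$, and $\kappa=(r-1)/s=2/(r+2)$. Note that $\gamma^2\kappa=(r-1)^2$ and $\Tr T^2=r/(r-1)$.

\emph{Single-slot identities.} For real symmetric $S$, the fourth moments of the sphere give
\begin{equation}\label{eq:fourth}
\langle xx^T\,(x^TSx)\rangle=\frac{(\Tr S)I+2S}{r(r+2)}.
\end{equation}
It follows that
\begin{equation}\label{eq:real}
\langle r\,xx^T\rangle=I,\qquad \langle r\,xx^Tt\rangle=\kappa T,\qquad
\langle t\rangle=0,\qquad \langle t^2\rangle=1/s.
\end{equation}
Since $a^Ta=0$ and $a^\dagger a=1$, the matrix $aa^T$ is a unit vector in the $s$-dimensional space of complex traceless symmetric matrices. The group $O(r)$ acts irreducibly on this space and preserves the distribution of $a$. By Schur's lemma, the average of the projector onto $aa^T$ is $1/s$ times the identity, so $\langle aa^T(\bar a^TT\bar a)\rangle=T/s$. Moreover, $\bar a^TT\bar a=r(\bar a\cdot q)^2/(r-1)$. Hence
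\begin{equation}\label{eq:iso}
\langle r\,aa^T(\bar a\cdot q)^2\rangle=\kappa T,\qquad
\langle|a\cdot q|^4\rangle=\kappa/r,\qquad
\langle aa^T(a\cdot q)^2\rangle=0.
\end{equation}
The second identity is the first contracted with $q$ on both sides. The third follows from invariance under $a\mapsto e^{i\varphi}a$.

\emph{Substitution.} Equation~(\ref{eq:real}) gives $\langle xx^T(1+st)\rangle=[I+(r-1)T]/r=qq^T$. The conditional mean of $y$ is $\Tr(A\bigotimes_jx_jx_j^T)$, so $\E W_\sub=f$. The other two claims follow from $\langle(1+st)^2\rangle=1+s=d$ and $|1+st|\le d$.

\emph{Ancillas: the mean.} Fix $J\ne\emptyset$, and put $\mathsf X=\bigotimes_{j\in J}r\,a_ja_j^T$ and $w_J=\prod_{j\in J}w_j$. By Eq.~(\ref{eq:ghz}), the average of $z\,r^{|J|}|g\rangle\langle g|$ over $z$ is $(\mathsf X+\bar{\mathsf X})/2$. By Eq.~(\ref{eq:iso}), $\langle\mathsf X\bar w_J\rangle=0$ and $\langle\mathsf Xw_J\rangle$ is real. Therefore
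\begin{equation}
\bigl\langle 2z\,\mathrm{Re}(w_J)\,r^{|J|}|g\rangle\langle g|\bigr\rangle
=\langle\mathsf Xw_J\rangle=\bigotimes_{j\in J}\langle r\,a_ja_j^Tw_j\rangle.
\end{equation}
Since $\sum_yy\sigma_y=A/r^m$, we obtain
\begin{equation}
\E[W_\anc\mid J]=r^{-m}\Tr\Bigl(A\bigotimes_{j\notin J}\langle r\,x_jx_j^Tw_j\rangle
\bigotimes_{j\in J}\langle r\,a_ja_j^Tw_j\rangle\Bigr),
\end{equation}
with the factors in slot order. This formula also holds for $J=\emptyset$. The average over $J$ factorizes, and each slot contributes
\begin{align}
(1-\beta)\langle r\,xx^Tw\rangle+\beta\langle r\,aa^Tw\rangle
&=I+\gamma\kappa T+\frac{(1+\gamma-r)\gamma\kappa}{r-1}T\nonumber\\
&=I+\frac{\gamma^2\kappa}{r-1}T=r\,qq^T.
\end{align}
Thus $\E W_\anc=\q^TA\q=f(\q)$.

\emph{Ancillas: the second moment.} The two types of weight have the same reference second moment,
\begin{equation}
\langle|w_j|^2\rangle=
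\left\{\begin{array}{ll}
(1+\gamma)^2(1+\gamma^2/s)/r^2,&j\notin J\\[1mm]
\gamma^2(1+\gamma)^2\kappa/[r(r-1)^2],&j\in J
\end{array}\right\}=b_\anc.
\end{equation}
The actual outcomes do not follow the reference distribution, because $G$ need not be the identity. However, the spectral theorem and Eq.~(\ref{eq:forms}) show that, for all real symmetric $S_j$,
\begin{equation}\label{eq:gram}
\Tr\Bigl(G\bigotimes_jS_j\Bigr)=\prod_j\Tr S_j.
\end{equation}
Take $S_j=\langle x_jx_j^Tw_j^2\rangle$ for $j\notin J$ and $S_j=\langle a_ja_j^\dagger|w_j|^2\rangle$ for $j\in J$. Both $|w_j|$ and the reference distribution are invariant under $a_j\mapsto\bar a_j$. Hence every $S_j$ is real symmetric, with trace $b_\anc$.

Now $W_\anc^2\le4\prod_j|w_j|^2$, and this bound does not involve $y$ or $z$. Summing $\sigma_y$ over $y$ gives $G/r^m$. Averaging $|g\rangle\langle g|$ over $z$ gives the mean of $\bigotimes_{j\in J}a_ja_j^\dagger$ and its complex conjugate. By Eq.~(\ref{eq:gram}),
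\begin{equation}
\E[W_\anc^2\mid J]\le4\Tr\Bigl(G\bigotimes_jS_j\Bigr)=4b_\anc^m.
\end{equation}
Finally, $|t|\le1$, $|a\cdot q|^2\le1/2$, and $2(r-1)\ge r$ imply $|w_j|\le b_\anc$. Hence $|W_\anc|\le2b_\anc^m$.
\end{proof}

\section{Derivation of the Upper Bounds}\label{app:upper}

\begin{lemma}\label{lem:net}
If $g$ is multiquadratic, its minimum and maximum on $\net_k^m$ differ from its global minimum and maximum by at most $15m^2\|g\|_\infty/k^2$.
\end{lemma}

\begin{proof}
Divide a unit vector by a coordinate of largest modulus. The result has norm at least $1$ and lies within distance $\sqrt{r-1}/k$ of one of the unnormalized grid vectors. The angle $\theta\in[0,\pi/2]$ between the two lines therefore satisfies
\begin{equation}\label{eq:angle}
\sin^2\theta\le\frac{r-1}{k^2},\qquad \theta^2\le\frac{3\pi^2}{4k^2}<\frac{15}{2k^2}.
\end{equation}
Let $\q^*$ be a global minimizer or maximizer. In each slot, parameterize by arc length $\phi_j$ a great circle from $q_j^*$ to the nearest grid line, which is reached at $\phi_j=\theta_j$. This turns $g$ into a function $h(\phi_1,\dots,\phi_m)$ with $|h|\le\|g\|_\infty$ and $\nabla h(0)=0$. In each variable, $h$ and its derivatives have the form $c_0+c_1\cos2\phi_j+c_2\sin2\phi_j$. Each differentiation thus at most doubles the supremum norm, and $|\partial_i\partial_jh|\le4\|g\|_\infty$. Taylor's theorem gives $|h(\bm\theta)-h(0)|\le2(\sum_j\theta_j)^2\|g\|_\infty$, and Eq.~(\ref{eq:angle}) completes the proof.
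\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) By Lemma~\ref{lem:moments}, $W(\q)-f(\q)$ has mean zero, variance at most $v$, and modulus at most $2v$. Bernstein's inequality and $\eps\le1/4$ give, for each $\q$,
\begin{equation}
\Pr\Bigl[|\hat f(\q)-f(\q)|>\frac\eps6\Bigr]
\le2\exp\Bigl(-\frac{N(\eps/6)^2}{2v+\frac43v\,\eps/6}\Bigr)
\le2\exp\Bigl(-\frac{N\eps^2}{74v}\Bigr).
\end{equation}
By Eq.~(\ref{eq:upper}) and a union bound, $|\hat f-f|\le\eps/6$ on all of $\net_{6m}^m$ with probability at least $1-\delta$. Assume that this event occurs. Since $15/36<1/2$, Lemma~\ref{lem:net} applied to $\hat f-f$ gives $\|\hat f-f\|_\infty\le\eps/3$. In particular, $\|\hat f\|_\infty\le13/12$. Applying Lemma~\ref{lem:net} to $\hat f$ with the grid of Algorithm~1 gives
\begin{equation}
\hat f(\hat\q)\le\min\hat f+\frac{15}{64}\cdot\frac{13}{12}\,\eps\le\min\hat f+\frac\eps3.
\end{equation}
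Consequently, $f(\hat\q)\le\min f+\eps$.

(b) By Eq.~(\ref{eq:O}), $F_{\q}$ has mean $f(\q)$ and variance at most $r^m/n_0\le\eta^2/8$ in the state $\rho=\sigma^{\otimes n_0}$. Chebyshev's inequality yields
\begin{equation}
f(\q)\le c\ \Longrightarrow\ \Tr(\rho\,\Pi_{\q,c})\ge\frac78,\qquad
f(\q)>c+2\eta\ \Longrightarrow\ \Tr(\rho\,\Pi_{\q,c})\le\frac18.
\end{equation}
All $n_1$ searches answer correctly with probability at least $1-\delta$. In that case a returned point has $f\le c+2\eta$, and a negative report implies $f>c$ on the whole grid. Every round therefore preserves the inequalities
\begin{equation}
c_-\le\min_{\net_k^m}f,\qquad f(\hat\q)\le c_++2\eta,
\end{equation}
which hold initially. At the end $c_+-c_-\le\eta$. By Lemma~\ref{lem:net}, the grid minimum exceeds $\min f$ by at most $15\eps/64<\eta$. Hence $f(\hat\q)\le\min f+4\eta=\min f+\eps$. Each of the $n_1$ rounds uses $O((\ln^2|\net_k^m|+L)L)$ blocks of $n_0$ shots, and $\ln|\net_k^m|=O(m\ln(m/\eps))$. This gives Eq.~(\ref{eq:uppermem}).
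\end{proof}

\section{Derivation of the Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{The instances.} Let $V_0$ prepare $m$ Bell pairs, let slot $j$ act on one half of pair $j$, and let $V_1=\dots=V_m=I$. Applying $I,-iX,-iY,-iZ$ to half of a Bell pair gives an orthonormal basis of $\mathbb C^4$, and we work in this basis. Any single-qubit unitary then prepares a real unit vector, up to a phase, and $R(q)$ prepares $q\in\mathbb R^r\subset\mathbb C^4$. We extend $r\times r$ matrices to $\mathbb C^4$ by zero.

Define
\begin{equation}
B(p)=\frac{I+\lambda T(p)}{1+\lambda},\qquad
B_{\p}=\bigotimes_{j=1}^mB(p_j),\qquad M_{\p}=-2\eps B_{\p},
\end{equation}
where the $p_j$ are independent. We take $\lambda=s$ for substitution and $\lambda=\gamma$ for ancillas, with $p_j$ uniform on the sphere in both cases. For memory we take $\lambda=r-1$, so that $B(p)=pp^T$, with $p_j$ uniform on $\{e_1,\dots,e_r\}$. In every case $\|B_{\p}\|=\p^TB_{\p}\p=1$. The minimum cost is therefore $-2\eps$, and the update succeeds exactly on the event
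\begin{equation}
\mathcal S=\{\hat\q^TB_{\p}\hat\q\ge1/2\}.
\end{equation}

Consider an $(\eps,\delta)$ update with $N$ shots. Let $P_{\p}$ be the distribution of its classical record when $M=M_{\p}$, and let $P_0$ be that distribution when $M=0$. We show for each kind of access that the record of one shot, conditioned on the past, has likelihood ratio
\begin{equation}\label{eq:ratio}
\frac{dP_{\p}}{dP_0}=1-2\eps y\Tr(B_{\p}\tau).
\end{equation}
Here $\tau$ is a density matrix that is determined by the record, does not otherwise depend on $\p$, and satisfies
\begin{equation}\label{eq:second}
\E_{\p}\bigl[\Tr(B_{\p}\tau)\bigr]^2\le b_\star^{-m}.
\end{equation}

\emph{Substitution.} Equation~(\ref{eq:ratio}) holds with $\tau$ the prepared product state. Let $x\in\mathbb R^r$, $|x|\le1$, be the projection of one of its factors. For unit $x$ we have $x^TB(p)x=[1+s\,t(p,x)]/d$. By Eq.~(\ref{eq:real}) and homogeneity, $\E_p[x^TB(p)x]^2=|x|^4/d\le1/d$. The product over the slots gives Eq.~(\ref{eq:second}).

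\emph{Ancillas.} Store all intermediate outcomes of the shot in the ancillas, and let $\omega$ be the joint state just before readout. Given the past, $\omega$ does not depend on $\p$. Let $E_{y,o}$ be the effect of outcome $o$ in the ancilla measurement, which may depend on $y$. The pair $(y,o)$ has probability, or probability density, $\Tr[(\tfrac12(I+yM)\otimes E_{y,o})\omega]$. Hence Eq.~(\ref{eq:ratio}) holds with $\tau\propto\Tr_{\anc}[(I\otimes E_{y,o})\omega]$. This state can be arbitrary, so we prove Eq.~(\ref{eq:second}) for all density matrices.

Choose a Hilbert--Schmidt orthonormal basis $S_0=I/\sqrt r,S_1,\dots,S_s$ of the real symmetric $r\times r$ matrices. We have $\E_pT(p)=0$, and for $i,i'\ge1$, Eq.~(\ref{eq:fourth}) gives
\begin{equation}
\E_p\bigl[\Tr(T(p)S_i)\Tr(T(p)S_{i'})\bigr]
=\frac{r^2}{(r-1)^2}\,\frac{2\delta_{ii'}}{r(r+2)}=\frac r{\gamma^2}\,\delta_{ii'}.
\end{equation}
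With $\lambda=\gamma$, the $d$ coefficients of $B(p)$ in this basis thus have second-moment matrix $r(1+\gamma)^{-2}I_d=b_\anc^{-1}I_d$. Independence of the $p_j$ and Bessel's inequality give
\begin{equation}
\E_{\p}\bigl[\Tr(B_{\p}\tau)\bigr]^2
=b_\anc^{-m}\sum_{i_1,\dots,i_m}\bigl[\Tr(\tau\,S_{i_1}\otimes\cdots\otimes S_{i_m})\bigr]^2
\le b_\anc^{-m}\Tr\tau^2\le b_\anc^{-m}.
\end{equation}

\emph{Memory.} All $M_{\p}$ are diagonal in the product basis, and the circuit qubits are discarded after readout. The readout is therefore the same channel as measuring the basis label $\bm\mu$, drawing $y$ with mean $-2\eps\langle\bm\mu|B_{\p}|\bm\mu\rangle$, and forgetting $\bm\mu$. We add $\bm\mu$ to the record. Given $\bm\mu$, drawing $y$ does not disturb the ancillas. By induction over the shots, their state conditioned on the record is independent of $\p$. The same then holds for the conditional distribution of the next label and of any ancilla measurement, including the final one. Only $y$ contributes to the likelihood ratio, which is Eq.~(\ref{eq:ratio}) with $\tau=|\bm\mu\rangle\langle\bm\mu|$. Equation~(\ref{eq:second}) holds because $\p$ equals a given basis vector with probability at most $r^{-m}$.

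\emph{Change of measure.} Write the ratio in Eq.~(\ref{eq:ratio}) as $1+\xi$. Then $|\xi|\le1/2$, so $-\ln(1+\xi)\le-\xi+\xi^2$. Under $P_0$, the conditional mean of $\xi$ is zero because both distributions are normalized. The chain rule for relative entropy and Eq.~(\ref{eq:second}) give
\begin{equation}\label{eq:kl}
\E_{\p}D(P_0\|P_{\p})\le4\eps^2Nb_\star^{-m}.
\end{equation}

Under $P_0$, the output $\hat\q$ is independent of $\p$. For substitution and ancillas, Markov's inequality and Eq.~(\ref{eq:second}) with $\tau=\hat\q\hat\q^T$ show that $\mathcal S$ has probability at most $4b_\star^{-m}$. For memory, the unit vector $\hat\q$ has at most two coordinates with square at least $1/2$, so the probability is at most $2r^{-m}$. Both bounds are at most $1/2$ for $m\ge2$. Under $P_{\p}$, the probability of $\mathcal S$ is at least $1-\delta$. Applying the data-processing inequality to the joint distribution of $\p$ and the record yields
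\begin{equation}
\E_{\p}D(P_0\|P_{\p})\ge\frac12\ln\frac1{2(1-\delta)}+\frac12\ln\frac1{2\delta}
=\frac12\ln\frac1{4\delta(1-\delta)}.
\end{equation}
Comparison with Eq.~(\ref{eq:kl}) proves Eq.~(\ref{eq:lower}).
\end{proof}

The proof uses the circuit only through the fact that the $4^m$ Pauli insertions produce an orthonormal basis. This also holds for a two-layer hardware-efficient ansatz on a chain of $2m$ qubits with nearest-neighbor controlled-Z gates. Let the first layer prepare the linear cluster state, and place the slots on the even qubits of the second layer. No nontrivial stabilizer is supported on the even qubits, so they are maximally mixed, which is the required condition. The lower bounds therefore hold for this ansatz as well.

\end{document}
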